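# A short proof of the bootstrap percolation threshold in hyperbolic random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candellero and Fountoulakis proved that bootstrap percolation on the hyperbolic random graph with $1/2<\alpha<1$ has critical infection rate $N^{-1/(2\alpha)}$, even after random deletion of edges. We give a short, self-contained proof of their full theorem. The outbreak is carried by one branching process, of which we need only the mean and the variance. The subcritical case is a count of paths with two edges. The only tools are the hyperbolic law of cosines, Poisson thinning, the union bound and Chebyshev's inequality.

## 1. Introduction

### The theorem

Fix $\alpha\in(1/2,1)$, $\nu>0$, $\rho\in(0,1]$ and an integer $r\ge2$. Let $N=\lfloor\nu e^{R/2}\rfloor$. Place $N$ independent points in a disk of radius $R$ in the hyperbolic plane of curvature $-1$. Each point has a uniform angle and, independently, a radius $s\in[0,R]$ with density
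$$\frac{\alpha\sinh(\alpha s)}{\cosh(\alpha R)-1}.$$
Join each pair of points at distance at most $R$ independently with probability $\rho$. This defines the graph $G=\mathcal G(N;\alpha,\nu,\rho)$. For $\rho=1$ it is the model of Krioukov et al. [7].

Each vertex is initially infected, or a *seed*, independently with probability $p=p(N)$. In each round, every vertex with at least $r$ infected neighbours becomes infected and stays so. Let $\mathcal A_0$ be the set of seeds and $\mathcal A_f$ the final infected set. Write
$$a=2\alpha\in(1,2),\qquad \varphi=pN^{1/a}.$$

**Theorem 1** (Candellero and Fountoulakis [3]). *There is a constant $c=c(\alpha,\nu,\rho,r)>0$ such that, as $N\to\infty$:*

*(i) if $\varphi\to\infty$, then $\mathbb P(|\mathcal A_f|\ge cN)\to1$;*

*(ii) if $\varphi\to\gamma\in(0,\infty)$, then $\liminf\mathbb P(|\mathcal A_f|\ge cN)>0$;*

*(iii) if $\varphi\to0$, then $\mathbb P(\mathcal A_f=\mathcal A_0)\to1$.*

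### Previous proofs

Amini and Fountoulakis [1] found the analogous threshold in the Chung–Lu model, which has no geometry.

The proof of Theorem 1 in [3] first infects the dense core of the graph. This step uses the FKG inequality and a theorem of Janson, Łuczak, Turova and Vallier on bootstrap percolation in binomial random graphs. The proof then moves outwards through bands defined by an implicit recursion. In each band it trims and subdivides arcs and applies the Chernoff and Azuma–Hoeffding inequalities. Three appendices control the recursion and the accumulated errors. Part (iii) uses degree estimates and Le Cam's theorem.

Koch and Lengler [6, Theorem 1] proved the corresponding result for geometric inhomogeneous random graphs, where they also allow the seeds to be confined to a small region. They derive it from a round-by-round analysis, which also gives the speed of the process. They note that Theorem 1 at full strength is not a formal consequence of their results. We know of no other proof.

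### What is new

The contribution of this note is the proof. Let
$$\psi(x)=\mathbb P(\mathrm{Poisson}(x)\ge r).$$
This function is increasing, and positive for $x>0$. It also satisfies
$$1-\psi(x)=\frac1x\sum_{j=1}^{r}j\,\frac{e^{-x}x^j}{j!}\le\frac rx. \tag{1}$$
We prove the following quantitative form of Theorem 1.

**Theorem 2.** *There are constants $c,C>0$, depending only on $\alpha,\nu,\rho,r$, with the following property. For every fixed $\delta\in(0,1]$, all sufficiently large $N$ and all $p\in[0,1]$,*
$$\mathbb P(\mathcal A_f\ne\mathcal A_0)\le C\,(\varphi^a+N^{1-a}), \tag{2}$$
$$\mathbb P(|\mathcal A_f|\ge cN)\ge(1-C\delta^a)\,\psi(c\delta\varphi)^r-2/N. \tag{3}$$

*Theorem 2 implies Theorem 1.* Part (iii) follows from (2). For (ii), use (3) with a $\delta$ such that $C\delta^a\le1/2$. For (i), inequality (3) gives $\liminf\mathbb P(|\mathcal A_f|\ge cN)\ge1-C\delta^a$. Since $c$ and $C$ do not depend on $\delta$, we may let $\delta\to0$. ∎

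To prove (3), we arrange regions of the disk in a tree of boxes. In each box we look for a *team* of just $r$ vertices that is completely joined to the team of the parent box. This simplifies the argument in four ways.

- The boxes with a team form an exact branching process. Edge deletion only multiplies a Poisson mean by $\rho^r$.
- The same tree continues through the core up to the hubs, so the core needs no separate argument.
- One variance bound replaces all the band-by-band concentration estimates.
- Each member of the root team draws seeds from its own layer, so no correlation inequality is needed.

Several ingredients are known. Müller and Staps [9] use a dyadic dissection into boxes for this model. Trees of good boxes are used for the contact process by Linker, Mitsche, Schapira and Valesin [8] and by Gracar and Grauer [4]. Bläsius et al. [2] use weight layers with summable failure probabilities in their simple proof that a giant component exists. Starting the outbreak at the hubs, and treating the subcritical case by a first moment, go back to [1, 3]. We use no result from any of these papers.

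**Conventions.** Positive constants $c,C$ may change from line to line. They depend only on $\alpha,\nu,\rho,r$, and never on $\delta$, $p$ or $N$. We assume throughout that $N$ is large in terms of $\alpha,\nu,\rho,r,\delta$.

## 2. Weights and distances

Put $M=e^{R/2}$, so that $N/\nu\le M\le2N/\nu$. A point of radius $s$ has *weight* $w=Me^{-s/2}\in[1,M]$.

**Lemma 3.** *The weight of a vertex satisfies $\mathbb P(w\ge x)\le x^{-a}$ for all $x>0$. Moreover,*
$$\mathbb P(x\le w<2x)\ge\tfrac12x^{-a}\qquad\text{for }1\le x\le N^{1/a}.$$

*Proof.* For $1\le x\le M$, integrating the radial density gives
$$\mathbb P(w\ge x)=\frac{\cosh(a\ln(M/x))-1}{\cosh(a\ln M)-1}=x^{-a}\left(\frac{1-(x/M)^a}{1-M^{-a}}\right)^2.$$
The last factor is at most $1$. This proves the upper bound, which is trivial for other $x$. The same factor tends to $1$ uniformly for $1\le x\le N^{1/a}$, because $N^{1/a}=o(M)$. In this range, therefore, $\mathbb P(x\le w<2x)\ge(1-o(1)-2^{-a})x^{-a}$. Finally, $2^{-a}<1/2$. ∎

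**Lemma 4.** *Let two points have weights $w,w'\le M/2$, angular distance $\theta\in[0,\pi]$ and hyperbolic distance $d$. Then*
$$\theta\le\frac{ww'}M\quad\Longrightarrow\quad d\le R\quad\Longrightarrow\quad\theta\le\frac{7ww'}M.$$

*Proof.* Let $s,s'$ be the radii. The hyperbolic law of cosines can be written
$$\cosh d=\cosh(s-s')+2\sinh s\,\sinh s'\,\sin^2(\theta/2).$$
Both $e^s$ and $e^{s'}$ lie in $[4,M^2]$. Hence $\cosh(s-s')\le M^2/4$ and $e^s/3\le\sinh s\le e^s/2$, and likewise for $s'$. Also $\theta/\pi\le\sin(\theta/2)\le\theta/2$.

Put $y=\theta M/(ww')$, so that $\theta^2e^{s+s'}=y^2M^2$. These bounds give
$$\frac{2y^2}{9\pi^2}\le\frac{\cosh d}{M^2}\le\frac14+\frac{y^2}8.$$
Both implications follow, since $1/2\le(\cosh R)/M^2\le1$ and $9\pi^2/2<49$. ∎

## 3. No spread: proof of (2)

Let $W=\min(1/p,\,M/2)$, where $1/0=\infty$. If $\mathcal A_f\ne\mathcal A_0$, then some vertex is adjacent to two seeds, because $r\ge2$. So one of the following holds:

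- some vertex has weight greater than $W$;
- there are distinct vertices $v,u,u'$, all of weight at most $W$, such that $u$ and $u'$ are seeds adjacent to $v$.

By Lemma 3, the first event has probability at most $NW^{-a}$.

For the second event, fix $v,u,u'$ and condition on their weights, all at most $W$. The angular distances from $v$ to $u$ and from $v$ to $u'$ are independent and uniform on $[0,\pi]$. By Lemma 4, the probability that $u$ and $u'$ are seeds adjacent to $v$ is at most
$$p^2\Big(\frac7{\pi M}\Big)^2w_v^2\,w_u\,w_{u'}.$$
The three weights are independent, and Lemma 3 gives
$$\mathbb E w\le\frac a{a-1},\qquad \mathbb E\big[w^2\mathbf 1_{\{w\le W\}}\big]\le\int_0^W2x\cdot x^{-a}\,dx=\frac{2W^{2-a}}{2-a}.$$
Sum over the at most $N^3$ triples and use $pW\le1$. This yields
$$\mathbb P(\mathcal A_f\ne\mathcal A_0)\le NW^{-a}+CNp^2W^{2-a}\le CNW^{-a}\le C(Np^a+N^{1-a}).$$
Since $Np^a=\varphi^a$, this is (2). ∎

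## 4. The outbreak: proof of (3)

### Step 1. Pass to a Poisson process

Keeping $R$ fixed, generate an infinite sequence of independent points, with edges and seeds as above. Let $G$ be the graph on the first $N$ points. Let $G'$ be the graph on the first $Z$ points, where $Z$ is an independent Poisson variable of mean $N/2$.

By Chebyshev's inequality, $\mathbb P(Z>N)\le2/N$. When $Z\le N$, every vertex that becomes infected in $G'$ also becomes infected in $G$. So it suffices to prove (3) for $G'$, without the term $2/N$.

The vertices of $G'$ form a Poisson process. Write $\mu(B)$ for the expected number of them in a region $B$. We use the standard thinning property of Poisson processes [5] in the following form.

> **Thinning.** Condition on the positions of the vertices in a fixed region $U$ and on the edges between them. Using this information, choose sets $T_i$ of vertices in $U$ and pairwise disjoint regions $B_i$ outside $U$. Suppose that every point of $B_i$ is within distance $R$ of every vertex of $T_i$. Then the numbers of vertices in $B_i$ adjacent to all of $T_i$ are independent Poisson variables with means $\rho^{|T_i|}\mu(B_i)$. If only seeds are counted, the same holds with the means multiplied by $p$.

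Indeed, the process outside $U$ is independent of the conditioning. Each of its points in $B_i$ is counted independently, with probability $\rho^{|T_i|}$ or $p\rho^{|T_i|}$ respectively.

### Step 2. Build a tree of boxes

Define integers $h$ and $L$ by
$$16M\le4^h<64M,\qquad \tfrac12\delta N^{1/a}<2^L\le\delta N^{1/a}.$$
Since $1/a>1/2$, we have $r<h<L$ for large $N$.

For $0\le k\le L$, *layer* $k$ is the annulus $\Lambda_k=\{2^k\le w<2^{k+1}\}$. All weights in these layers are below $2N^{1/a}\le M/2$, so Lemma 4 applies to them. By Lemma 3,
$$\mu(\Lambda_k)\ge\tfrac14N2^{-ak}. \tag{4}$$

We reserve layers $0,\dots,r-1$ for Step 5. For $r\le k\le L$, cut layer $k$ into
$$n_k=\max(4^{h-k},1)$$
*boxes* of equal angle, starting from angle $0$. For $k<L$, the *parent* of a box in layer $k$ is the box in layer $k+1$ whose angular interval contains its own. The boxes form a tree, whose *root* is the single box $\Lambda_L$.

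A point of a box in layer $k$ and a point of its parent have angular distance at most
$$\frac{2\pi}{n_{k+1}}\le\frac{2\pi\,4^{k+1}}{16M}\le\frac{2^k\,2^{k+1}}M.$$
By Lemma 4, every point of a box is therefore within distance $R$ of every point of its parent.

### Step 3. Choose teams

Process the layers in the order $L,L-1,\dots,r$. The *candidates* of a box are defined as follows.

- In the root, every vertex is a candidate.
- In a box whose parent has a team, the candidates are the vertices adjacent to all $r$ members of that team.
- Other boxes have no candidates.

If a box has at least $r$ candidates, its *team* consists of the $r$ candidates of smallest angle. Otherwise it has no team.

By construction, **once the root team is infected, every team becomes infected.**

Let $X_k$ be the fraction of boxes in layer $k$ that have a team, and set $X_{L+1}=1$. For $k<L$, condition on the vertices and edges in layers $k+1,\dots,L$. Exactly $n_kX_{k+1}$ boxes in layer $k$ have a parent with a team. By thinning, their numbers of candidates are independent Poisson variables of mean $\lambda_k=\rho^r\mu(\Lambda_k)/n_k$. The number of candidates in the root is Poisson with mean $\lambda_L=\mu(\Lambda_L)$.

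Hence, for $r\le k\le L$, conditionally on $X_{k+1}$,
$$n_kX_k\sim\mathrm{Bin}(n_kX_{k+1},\,q_k),\qquad q_k=\psi(\lambda_k). \tag{5}$$
The numbers $\lambda_k$ are deterministic, and (4) gives
$$n_k\lambda_k\ge\tfrac14\rho^rN2^{-ak}. \tag{6}$$

### Step 4. Compute the mean and variance

*Mean.* For $k\le h$ we have $n_k\le CN4^{-k}$. For $k>h$ we have $n_k=1$, and we use $N\ge2^{aL}$. So (6) gives a constant $b>0$, independent of $N$ and $\delta$, such that
$$\lambda_k\ge\begin{cases}b\,2^{(2-a)k},& r\le k\le h,\\ b\,2^{a(L-k)},& h<k\le L.\end{cases}$$
By (5),
$$\mathbb EX_r=\prod_{k=r}^Lq_k\ \ge\ m:=\prod_{j=0}^\infty\psi\big(b\,2^{(2-a)j}\big)\;\prod_{j=0}^\infty\psi\big(b\,2^{aj}\big).$$
The factors are positive. Their distances from $1$ are summable, by (1) and $0<a<2$. Thus $m$ is a positive constant, independent of $N$ and $\delta$.

*Variance.* By (5) and the law of total variance,
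$$\operatorname{Var}X_k=q_k^2\operatorname{Var}X_{k+1}+\frac{q_k(1-q_k)}{n_k}\,\mathbb EX_{k+1}\le\operatorname{Var}X_{k+1}+\frac r{n_k\lambda_k}.$$
The inequality uses (1) and $X_{k+1}\le1$. Summing over $k$ and applying (6),
$$\operatorname{Var}X_r\le\frac CN\sum_{k=r}^L2^{ak}\le\frac{C\,2^{aL}}N\le C\delta^a.$$

Chebyshev's inequality now gives
$$\mathbb P(X_r\ge m/2)\ge1-C\delta^a. \tag{7}$$
On this event the root has a team, and the number of teams is at least $mn_r/2\ge8m4^{-r}M\ge cN$.

### Step 5. Infect the root team

Condition on the vertices and edges in layers $r,\dots,L$, and suppose that $X_r\ge m/2$. Let $v_0,\dots,v_{r-1}$ be the root team.

For $0\le j<r$, let $B_j$ be the part of the reserved layer $\Lambda_j$ at angular distance at most $2^L/M$ from $v_j$. These regions are disjoint, because they lie in different layers. Since $v_j$ has weight at least $2^L$, Lemma 4 shows that all of $B_j$ is within distance $R$ of $v_j$.

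By thinning, the numbers of seeds in $B_j$ adjacent to $v_j$ are independent Poisson variables. By (4), their means are
$$p\rho\,\mu(\Lambda_j)\,\frac{2^L}{\pi M}\ge c\,p\,2^L\ge c\,\delta\varphi.$$
So, with conditional probability at least $\psi(c\delta\varphi)^r$, every $v_j$ is adjacent to at least $r$ seeds. In that case the root team is infected after one round, and then all teams become infected. Together with (7), this shows that in $G'$
$$\mathbb P(|\mathcal A_f|\ge cN)\ge(1-C\delta^a)\,\psi(c\delta\varphi)^r.$$
By Step 1, this proves (3). The proofs of Theorems 2 and 1 are complete. ∎

## 5. The giant component and the $r$-core

The other two results of [3] say that, with probability tending to $1$, the largest component and the $r$-core of $G$ have linear size. Both follow from the same construction.

**Corollary 5.** *With probability tending to $1$, the graph $G$ contains a connected subgraph with minimum degree at least $r$ and at least $cN$ vertices.*

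*Proof.* With probability at least $1-C\delta^a-2/N$, we have both $Z\le N$ and $X_r\ge m/2$. On this event, consider the subgraph of $G$ induced by the union of all teams. It has at least $cN$ vertices. Every team other than the root team is completely joined to its parent's team. The root team is completely joined to the team of its child. So this subgraph is connected and has minimum degree at least $r$. Now let $N\to\infty$ and then $\delta\to0$. ∎

## References

1. H. Amini and N. Fountoulakis, *Bootstrap percolation in power-law random graphs*, J. Stat. Phys. 155 (2014), 72–92.
2. T. Bläsius, T. Friedrich, M. Katzmann, J. Ruff and Z. Zeif, *On the giant component of geometric inhomogeneous random graphs*, ESA 2023; arXiv:2306.09506.
3. E. Candellero and N. Fountoulakis, *Bootstrap percolation and the geometry of complex networks*, Stochastic Process. Appl. 126 (2016), 234–264; arXiv:1412.1301.
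4. P. Gracar and A. Grauer, *The contact process on scale-free geometric random graphs*, arXiv:2208.08346.
5. J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993.
6. C. Koch and J. Lengler, *Bootstrap percolation on geometric inhomogeneous random graphs*, ICALP 2016, LIPIcs 55, 147:1–147:15; full version arXiv:1603.02057.
7. D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat and M. Boguñá, *Hyperbolic geometry of complex networks*, Phys. Rev. E 82 (2010), 036106.
8. A. Linker, D. Mitsche, B. Schapira and D. Valesin, *The contact process on random hyperbolic graphs: metastability and critical exponents*, arXiv:2007.10017.
9. T. Müller and M. Staps, *The diameter of KPKVB random graphs*, arXiv:1707.09555.
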